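# A weakly convex decomposable polyhedron need not be infinitesimally rigid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We disprove the conjecture of Izmestiev and Schlenker that a polyhedron is infinitesimally rigid whenever its vertices are in convex position and it can be triangulated without new vertices. The counterexample is homeomorphic to a ball, and no four of its vertices are coplanar. We also show that such polyhedra can have arbitrarily many independent infinitesimal flexes. The proof adapts the signature count in Cartwright's Hodge index theorem for tropical surfaces.

## 1. Introduction

An *infinitesimal flex* of a polyhedron with triangular faces assigns velocities $u_i$ to its vertices $x_i$ so that $\langle x_i-x_j,u_i-u_j\rangle=0$ on every edge. The polyhedron is *infinitesimally rigid* if every such flex is *trivial*, that is, induced by a rigid motion. Dehn [De] proved that convex polyhedra are infinitesimally rigid.

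A polyhedron is *weakly convex* if each of its vertices is a vertex of its convex hull. It is *decomposable* if it can be triangulated without new vertices. The following extension of Dehn's theorem was raised by Schlenker [S1], asked by Connelly and Schlenker [CS, Question 1.1], and conjectured by Izmestiev and Schlenker [IS].

**Conjecture.** Every weakly convex decomposable polyhedron is infinitesimally rigid.

It was known in the following cases.

- Some ellipsoid meets every edge and contains no vertex [S1].
- The polyhedron is a suspension containing its axis, or a convex polyhedron dented at one edge or at two edges with a common vertex [CS].
- The polyhedron is star-shaped with respect to a vertex [S2].
- The polyhedron is *weakly codecomposable*: its vertices are vertices of a convex polyhedron in which its complement can be triangulated without new vertices [IS].

The last result is the most general one known to me. Kevo [K] tested a family of non-codecomposable examples numerically and found no counterexample. We show that the conjecture is false.

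**Theorem 1.**

**(a)** There is a weakly convex decomposable polyhedron in $\mathbb R^3$ that is not infinitesimally rigid. It is homeomorphic to a ball, its faces are triangles, and no four of its vertices are coplanar.

**(b)** For every $n$ there is a weakly convex decomposable polyhedron with $n$ infinitesimal flexes that are linearly independent modulo trivial ones. It is homeomorphic to a ball, its faces are triangles, and none of its dihedral angles equals $\pi$.

For a nontrivial flex $u$ in (a) and small $\varepsilon>0$, the positions $x_i\pm\varepsilon u_i$ give two weakly convex decomposable polyhedra. Their corresponding faces are congruent, but some corresponding diagonals differ in length. So the local analogue of Cauchy's rigidity theorem fails as well.

**Method.** Cartwright [C, Lemma 4.5] realizes a global intersection form as the restriction of a block diagonal form whose blocks have known signature. He then accounts for the exceptional eigenvalues using an explicit orthogonal subspace, and obtains an inequality "index plus nullity is at most one".

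We apply this idea to a form $Q$ whose kernel is the space of nontrivial flexes (§2). For a polyhedron glued from two prismatoids placed crosswise, all blocks are positive except one Lorentzian $2\times2$ block. The orthogonal subspace is a plane, and two mixed areas decide whether it absorbs the negative eigenvalue (§3). In §§4–5 we construct a prismatoid with the critical mixed area. In §6 we move the vertices into strictly convex position. The proof establishes existence and does not give a small example.

## 2. The intersection form

A *triangulated ball* will mean a geometric simplicial complex homeomorphic to a closed $3$-ball, with all vertices on its boundary. Its flexes are those of its boundary surface.

Regard $\mathbb R^3$ as an affine hyperplane of $\mathbb R^4$ that misses the origin, and identify points with rays. Let $P$ be a triangulated ball, and choose a vector $v_i$ on the ray of each vertex. For a tetrahedron $\tau$, let $(\lambda_i^\tau)_{i\in\tau}$ be the basis dual to $(v_i)_{i\in\tau}$, and put $d_\tau=|\det(v_i)_{i\in\tau}|$.

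Let $\mathcal E$ be the space of functions $q=(q_{ij})$ on the edges of $P$ that vanish on boundary edges. Put

$$q^\tau=\sum_{\{i,j\}\subset\tau}q_{ij}\lambda^\tau_i\lambda^\tau_j,\qquad Q(q)=\sum_\tau\frac{q^\tau(y)^2}{d_\tau\prod_{i\in\tau}\lambda_i^\tau(y)}. \tag{1}$$

We identify $q$ with the continuous piecewise quadratic function $(q^\tau)$. Then each summand is unchanged by positive rescaling of the $v_i$. Formula (1) is the localization formula for toric intersection numbers, and the next lemma is the standard argument for it (see Brion [B]).

**Lemma 2.** $Q(q)$ does not depend on the generic vector $y\in\mathbb R^4$.

*Proof.* Each summand has at most simple poles, along the spans of the faces of $\tau$. Let $F=ijk$ be a face of $\tau=ijkl$. Then $d_\tau\lambda_l^\tau$ is the linear form $\ell_{F,\tau}=\pm\det(v_i,v_j,v_k,\cdot)$, with the sign that makes it nonnegative on $\tau$. The restrictions of $q^\tau,\lambda^\tau_i,\lambda^\tau_j,\lambda^\tau_k$ to the span of $F$ depend only on $F$. The polar part along this span is therefore

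$$\frac{(q|_F)^2}{\lambda_i\lambda_j\lambda_k}\cdot\frac1{\ell_{F,\tau}}. \tag{2}$$

The two polar parts at an interior triangle cancel, and $q|_F=0$ on a boundary triangle. So the sum is a polynomial in $y$. It is homogeneous of degree zero, hence constant. ∎

We also write $Q(\cdot,\cdot)$ for the associated bilinear form.

**Lemma 3.** The kernel of $Q$ is isomorphic to the space of infinitesimal flexes of $P$ modulo trivial ones.

*Proof.* Take $v_i=x_i$ in the affine hyperplane. A velocity $u_i$ corresponds to a linear form $\xi_i$ with $\xi_i(v_i)=0$, given on the hyperplane by $\xi_i(x)=\langle u_i,x_i-x\rangle$. The *strain* of the velocities is

$$q_{ij}=\xi_i(v_j)+\xi_j(v_i)=\langle x_i-x_j,u_i-u_j\rangle .$$

The velocities form a flex exactly when $q\in\mathcal E$. The flex is trivial exactly when $q=0$, because tetrahedra are rigid and are connected through common faces. So we must show that $q\in\mathcal E$ is a strain if and only if $q\in\ker Q$.

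First, $q$ is a strain if and only if there are bilinear forms $b^\tau$ such that $b^\tau(y,y)=q^\tau(y)$, and $b^\tau(v,\cdot)=b^{\tau'}(v,\cdot)$ for $v$ in a common triangle of $\tau$ and $\tau'$. Indeed, given the $\xi_i$, take $b^\tau=\sum_{i\in\tau}\lambda_i^\tau\otimes\xi_i$. Conversely, take $\xi_i=b^\tau(v_i,\cdot)$, which is independent of $\tau\ni i$.

Across a common triangle with equation $\ell=0$, we have $q^{\tau'}-q^\tau=\ell g$ for a linear form $g$. The conditions on $(b^\tau)$ amount to $b^{\tau'}-b^\tau=\ell\otimes g$ across every interior triangle, together with $b^\tau(y,y)=q^\tau(y)$ for one $\tau$. The interior of $P$ is simply connected. So these equations are solvable exactly when the jumps $\ell\otimes g$ sum to zero around every interior edge.

Fix an interior edge $ij$, with basis vector $e\in\mathcal E$, and write $[z,y]=\det(v_i,v_j,z,y)$. List the vertices $w_k$ of its link cyclically, with $[w_k,w_{k+1}]>0$. Let $q^k$ be the quadratic form on the tetrahedron $v_iv_jw_kw_{k+1}$. Evaluated on $(z,y)$, the sum of the jumps is

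$$\sum_k\bigl(q^k(y)-q^{k-1}(y)\bigr)\frac{[w_k,z]}{[w_k,y]}
=-[z,y]\sum_k\frac{q^k(y)\,[w_k,w_{k+1}]}{[w_k,y]\,[y,w_{k+1}]}
=-[z,y]\,Q(q,e).$$

The first equality is summation by parts and the Plücker relation. The second is (1). This proves the lemma. ∎

Thus $Q$ plays the role of the Hessian of the Hilbert–Einstein functional in [IS]. An invertible linear map of $\mathbb R^4$ multiplies $Q$ by a positive constant, so Lemma 3 also recovers the classical projective invariance of infinitesimal rigidity.

## 3. An index theorem for crossed prismatoids

### 3.1. Prismatoids

Use coordinates $(p,t)\in\mathbb R^2\times[0,1]$, and write $\times$ for the determinant on $\mathbb R^2$. A *prismatoid* is a triangulated ball $H$ whose vertices have height $t=0$ or $t=1$, and which meets each of these two planes in a triangulated disc without interior vertices. These discs are its *bases*. The remaining boundary triangles form an annulus, its *band*.

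We write $A$ for bottom vertices and $B$ for top vertices, viewed as points of $\mathbb R^2$. A *sliver* is a tetrahedron $\tau=AA'BB'$ with two vertices at each height. Label it so that

$$w_\tau=(A'-A)\times(B'-B)>0 .$$

For a function $q$ on the non-horizontal edges, put

$$c_\tau(q)=q_{A'B'}-q_{A'B}-q_{AB'}+q_{AB}.$$

Define $m(H)=\sum_\tau w_\tau$, summed over the slivers. The section of $H$ at height $t$ has area

$$\alpha(1-t)^2+m(H)\,t(1-t)+\beta t^2,$$

where $\alpha,\beta$ are the areas of the bases. This formula defines $m$ independently of any triangulation and shows that it is additive. For the convex hull of two convex sets at heights $0$ and $1$, $m$ is twice their mixed area, so it is continuous and monotone under inclusion.

**Lemma 4.** Let $H$ be a prismatoid.

1. The number of slivers is one more than the number of interior edges.
2. We have $\sum_\tau c_\tau(q)=\sum(q_{AB'}-q_{AB})$. The second sum runs over the band triangles $ABB'$ with two top vertices, ordered counterclockwise around $H$.
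3. If $q$ vanishes on boundary edges and all $c_\tau(q)$ vanish, then $q=0$.

*Proof.* (1) With $n$ vertices and $e$ interior edges, Euler's formula gives $e+n-3$ tetrahedra. The tetrahedra that are not slivers correspond to the $n-4$ triangles of the bases.

(2) The middle section of $H$ is tiled by triangles and by one parallelogram for each sliver. Give an oriented edge of this tiling the value $q_{AB'}-q_{AB}$ if it comes from a triangle $ABB'$, and the value $0$ otherwise. The circulation is $0$ around each triangle and $c_\tau(q)$ around each parallelogram. Sum over the tiles.

(3) Define a $1$-cochain on $H$ with value $q_{AB}$ on each upward edge $A\to B$. Consecutive non-horizontal triangles around a horizontal edge span a sliver. Since all $c_\tau$ vanish, we can extend the cochain to the horizontal edges so that it is closed on every non-horizontal triangle. Each horizontal triangle is a face of a tetrahedron whose other faces are non-horizontal, so the cochain is closed everywhere.

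It is therefore the coboundary of a function on the vertices. It vanishes on the non-horizontal edges of the band, which connect all the vertices. So the function is constant and $q=0$. ∎

Applying (2) to $q_{AB}=A\times B$ gives

$$m(H)=\sum_{\text{band triangles }ABB'}A\times(B'-B). \tag{3}$$

Call a bottom vertex *active* if it occurs in this sum. The top edges belonging to an active vertex form a path with distinct ends. Hence $m(H)$ is a nonconstant affine function of the position of that vertex in the plane $t=0$.

### 3.2. Gluing two halves

Let $K$ be the tetrahedron of rays in the orthant $y_1,\dots,y_4\ge0$. Let $\sigma$ be the involution that reverses the order of the coordinates. Fix

$$\kappa=\tfrac{10}{11}.$$

We use the projective chart $(p,t)\leftrightarrow(t,1-t,p_1,p_2)$. In it, $K$ minus one edge is $\mathbb R_{\ge0}^2\times[0,1]$. Consider five points:

| Point | Vector | $p$ | $t$ |
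|---|---|---|---|
| $Y=\sigma Y$ | $(1,0,0,1)$ | $(0,1)$ | $1$ |
| $W$ | $(1,0,1,0)$ | $(1,0)$ | $1$ |
| $X$ | $(0,1,\kappa,0)$ | $(\kappa,0)$ | $0$ |
| $X'=\sigma X$ | $(0,\kappa,1,0)$ | $(1/\kappa,0)$ | $0$ |
| $W'=\sigma W$ | $(0,1,0,1)$ | $(0,1)$ | $0$ |

The triangles $\Delta_1=YWX$, $\Delta_2=YXX'$ and $\Delta_3=YX'W'$ form a $\sigma$-invariant disc $\Delta$. Their planes are the zero sets of

$$\begin{aligned}
\ell_1&=y_1+\kappa y_2-y_3-y_4&&=t+\kappa(1-t)-p_1-p_2,\\
\ell_2&=y_4-y_1&&=p_2-t,\\
\ell_3&=y_1+y_2-\kappa y_3-y_4&&=1-\kappa p_1-p_2 .
\end{aligned}$$

Put

$$U=K\cap\bigl(\{\ell_1>0\}\cup\{\ell_2>0,\ \ell_3>0\}\bigr).$$

We have $\ell_1\circ\sigma=-\ell_3$ and $\ell_2\circ\sigma=-\ell_2$, and $\ell_3\ge\ell_1$ on $K$. It follows that $U\cap\sigma U=\varnothing$. Near a relative interior point of $\Delta_j$, the set $U$ is the side $\ell_j>0$ and $\sigma U$ is the other side.

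A *half* is a prismatoid $H\subset U\cup\Delta$ that has $\Delta_1,\Delta_2,\Delta_3$ among its triangles. If $H_1$ and $H_2$ are halves, then $H_1$ and $\sigma H_2$ meet exactly in the boundary disc $\Delta$. So $P=H_1\cup\sigma H_2$ is a triangulated ball with all its vertices on $\partial K$.

**Theorem 5.** Let $P=H_1\cup\sigma H_2$ and $m_i=m(H_i)$. The number of negative eigenvalues of $Q$ plus $\dim\ker Q$ is at most one. More precisely, put

$$\Theta=(m_1-\kappa)(m_2-\kappa).$$

- If $\Theta<1$, then $Q$ is positive definite.
- If $\Theta=1$, then $\dim\ker Q=1$.
- If $\Theta>1$, then $Q$ has one negative eigenvalue.

For a fixed combinatorial type, $\det Q$ equals $1-\Theta$ times a smooth positive function of the vertex positions.

*Proof.* The interior edges of $P$ are those of the two halves, together with $XY$ and $X'Y$. For $q\in\mathcal E$, put $q_1=q_{XY}$ and $q_2=q_{X'Y}$, using the vectors in the table. Compute $c_\tau$ and $w_\tau$ on $H_1$ using the vectors $(t,1-t,p)$, and on $\sigma H_2$ using their images under $\sigma$.

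*Step 1: the block form.* We claim that

$$Q(q)=\sum_{\text{slivers of both halves}}\frac{c_\tau(q)^2}{w_\tau}+L(q_1,q_2),\qquad
L=\frac{\kappa q_1^2-2q_1q_2+\kappa q_2^2}{1-\kappa^2}. \tag{4}$$

Split (1) as $S_1(y)+S_2(y)$ according to the two halves. By the proof of Lemma 2, $S_1$ and $S_2$ have poles only along $\ell_1\ell_2\ell_3=0$.

Evaluate $S_1$ at a generic $y$ with $y_1=y_2=0$. Horizontal edges lie in $\partial K$, so $q$ vanishes on them.

- Suppose a tetrahedron has three vertices at one height. Then $q^\tau$ is divisible by the coordinate $\lambda^\tau_i$ of the fourth vertex, which vanishes at $y$. The summand is zero.
- In a sliver $AA'BB'$, the coordinates of $y$ have the form $(-\alpha,\alpha,-\beta,\beta)$. So $q^\tau(y)=\alpha\beta c_\tau$. Since $d_\tau=w_\tau$, the summand is $c_\tau^2/w_\tau$.

By continuity, $S_1(0,0,1,1)$ is the sliver sum of the first half. By symmetry, $S_2(1,1,0,0)$ is that of the second half. It remains to show that

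$$S_1(1,1,0,0)-S_1(0,0,1,1)=L .$$

By the residue theorem, the left side is the sum of the residues of $S_1(\zeta,\zeta,1,1)/\zeta$ at its finite nonzero poles. We compute them from (2), using the following data.

| $F$ | Coordinates on the span of $F$ | $\ell_{F,\tau}$ | Restriction of $q$ |
|---|---|---|---|
| $YWX$ | $y_4,\ y_1-y_4,\ y_2$ | $\ell_1$ | $q_1\lambda_Y\lambda_X$ |
| $YXX'$ | $y_1,\ \frac{y_2-\kappa y_3}{1-\kappa^2},\ \frac{y_3-\kappa y_2}{1-\kappa^2}$ | $(1-\kappa^2)\ell_2$ | $\lambda_Y(q_1\lambda_X+q_2\lambda_{X'})$ |
| $YX'W'$ | $y_1,\ y_3,\ y_4-y_1$ | $\ell_3$ | $q_2\lambda_Y\lambda_{X'}$ |

The poles are at $\zeta=\frac2{1+\kappa}$, $1$ and $\frac{1+\kappa}2$. The respective residues are

$$\frac{q_1^2}{1-\kappa},\qquad-\frac{(q_1+q_2)^2}{1-\kappa^2},\qquad\frac{q_2^2}{1-\kappa}.$$

Their sum is $L$, which proves (4).

*Step 2: the subspace.* Let $\mathcal N$ be the right side of (4), viewed as a form in independent variables $(c_\tau),q_1,q_2$. It is nondegenerate and has exactly one negative eigenvalue.

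Lemma 4(2) gives $\sum_{\tau\subset H_i}c_\tau=q_i$, since $\Delta_1$ is the only band triangle that contributes. Let $V$ be the codimension-two subspace defined by these two equations. The map $\mathcal E\to V$ is injective by Lemma 4(3), and the dimensions agree by Lemma 4(1). So $Q$ is the restriction of $\mathcal N$ to $V$.

*Step 3: the signature count.* The $\mathcal N$-orthogonal complement $V^\perp$ is spanned by the vectors dual to the two functionals $\sum_{\tau\subset H_i}c_\tau-q_i$. Their Gram matrix is

$$G=\begin{pmatrix}m_1&0\\0&m_2\end{pmatrix}+L^{-1}=\begin{pmatrix}m_1-\kappa&-1\\-1&m_2-\kappa\end{pmatrix}.$$

Write $\operatorname{ind}$ for the number of negative eigenvalues. Both restrictions of $\mathcal N$ have kernel $V\cap V^\perp$, and

$$\operatorname{ind}Q+\dim\ker Q+\operatorname{ind}G=\operatorname{ind}\mathcal N=1 .$$

We have $\det G=\Theta-1$. If $\Theta\ge1$, both diagonal entries of $G$ are positive, because each exceeds $-1$. The three cases follow.

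Finally, Jacobi's complementary minor identity gives $\det Q=C\det\mathcal N\det G$. In a fixed basis of $V$, the factor $C$ is a positive constant. Since $\det\mathcal N<0$, the last assertion follows. ∎

It now suffices to find a half $H$ with $m(H)=1+\kappa$. Then $H\cup\sigma H$ has a nontrivial flex.

## 4. A large family of disjoint chords

Put $a=\frac9{10}<\kappa$. Define

$$T_0=\operatorname{conv}\{(0,0),(1/\kappa,0),(0,1)\},\qquad T_1=\operatorname{conv}\{(0,0),(1,0),(0,1)\},$$

$$g(p,t)=t+a(1-t)-p_1-p_2 .$$

A pair $(A,B)\in T_0\times T_1$ determines the *chord* from $(A,0)$ to $(B,1)$. Call it *clear* if

$$(a-A_1)(1-B_2)>A_2B_1 .$$

This forces $B_2<1$. On any chord with $B_2<1$, the function $\ell_2$ vanishes at exactly one point. There $t<1$ and

$$g=(1-t)\Bigl(a-A_1-\frac{A_2B_1}{1-B_2}\Bigr).$$

So such a chord is clear exactly when $g>0$ at that point. Since $g\ge0$ at the top end of every chord, a clear chord satisfies $g\ge0$ wherever $\ell_2\le0$.

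**Lemma 6.** There is a compact connected set $\Sigma$ in the half-plane $\{(r,s):r\ge0\}$, with smooth maps $A$ into $T_0$ and $B$ into $T_1$ defined on a relative neighbourhood of $\Sigma$, such that $\partial_sA=\partial_rB=0$ and the following hold.

1. On $\Sigma$ we have $\partial_rA\times\partial_sB>0$ and $B_2<1$, and both coordinates of $A+B$ are positive.
2. For each $t\in(0,1)$, the map $(1-t)A+tB$ is injective on $\Sigma$.
3. The pair $(A,B)$ is clear on $\Sigma\cap\{r>0\}$.
4. We have $A=(a-r,0)$ for small $r$. The set $\Sigma\cap\{r=0\}$ is a nondegenerate segment, on which $B_1+B_2=1$.
5. The integral $\omega=\int_\Sigma\partial_rA\times\partial_sB\,dr\,ds$ exceeds $1+a$.

*Proof.* The affine map

$$\varphi(A)=(1-\kappa A_1-A_2,\ \kappa A_1)$$

takes $T_0$ onto $T_1$. Its linear part has determinant $\kappa$ and trace $-\kappa$. Under a suitable linear identification $\mathbb R^2\cong\mathbb C$ that preserves $\times$, it is multiplication by $\rho e^{i\theta}$, where

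$$\rho=\sqrt\kappa,\qquad 2\rho\cos\theta=-\kappa,\qquad 0<\theta<\pi .$$

Discs in this proof are round for this identification. The maps $M_t=(1-t)\,\mathrm{id}+t\varphi$ are invertible, so the *diagonal chords* $(A,\varphi A)$ are pairwise disjoint.

Let $R=T_0\cap\{\kappa A_1\le3/4\}$, which has area $15/(32\kappa)$. The diagonal chords with $A\in R$ are clear. To see this, put $\lambda=\kappa A_1=B_2$. Then $A_2+B_1=1-\lambda$, so $A_2B_1\le(1-\lambda)^2/4$. Moreover,

$$a-\frac\lambda\kappa-\frac{1-\lambda}4=0.65-0.85\lambda>0\qquad(\lambda\le\tfrac34).$$

We now add two kinds of two-parameter families. The *weight* of a family is the integral in (5), taken over its parameter domain.

*Side families.* For each side of $T_0$, take the pairs $(A,\varphi\tilde A)$ with $A,\tilde A$ on that side and $\tilde A$ before $A$ in counterclockwise order. With $0<v<u<1$, these are:

| $A$ | $B$ | $\partial_uA\times\partial_vB$ | Clear when | Weight of clear part |
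|---|---|---|---|---|
| $(u/\kappa,0)$ | $(1-v,v)$ | $1/\kappa$ | $u<\kappa a$ | $\kappa a^2/2$ |
| $((1-u)/\kappa,u)$ | $(0,1-v)$ | $1/\kappa$ | $u>1-\kappa a$ | $a-\kappa a^2/2$ |
| $(0,1-u)$ | $(v,0)$ | $1$ | always | $1/2$ |

The clear parts have total weight $a+\frac12$.

At a height $t\in(0,1)$, the triangle $M_t(T_0)$ has vertices $(t,0)$, $(\frac{1-t}\kappa,t)$ and $(0,1-t)$. It is inscribed in the convex quadrilateral with vertices

$$(0,0),\qquad \bigl(\tfrac{1-t}\kappa+t,0\bigr),\qquad \bigl(\tfrac{1-t}\kappa,t\bigr),\qquad (0,1).$$

The three side families map affinely and bijectively onto the interiors of the three remaining triangles.

*Disc families.* Let $D\subset\operatorname{int}R$ be a closed disc with centre $z$ and radius $\varrho$. Take the pairs

$$A=z+\varrho e^{iu},\qquad B=\varphi(z+\varrho e^{iv}),\qquad u\in\mathbb R/2\pi\mathbb Z,\quad 0<v-u<\pi-\theta .$$

At height $t$, such a chord passes through

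$$M_tz+\varrho e^{iu}\bigl(1-t+t\rho e^{i(\theta+v-u)}\bigr).$$

For $0<t<1$, the modulus of the bracket is positive and strictly decreasing in $v-u$. So the family maps injectively into the interior of $M_t(D)$. In particular, every point of these chords lies on a clear diagonal chord, so they are clear.

Here $\partial_uA\times\partial_vB=\rho\varrho^2\sin(\theta+v-u)>0$, and the weight is

$$2\pi\rho\varrho^2(1+\cos\theta)=(2\sqrt\kappa-\kappa)\operatorname{area}D .$$

Since $\kappa^{-1/2}>1.04$, we have

$$(2\sqrt\kappa-\kappa)\operatorname{area}R=\tfrac{15}{16}\bigl(\kappa^{-1/2}-\tfrac12\bigr)>\tfrac{15}{16}\cdot0.54>\tfrac12 .$$

By the Vitali covering theorem, we can choose finitely many disjoint closed discs $D_j\subset\operatorname{int}R$ whose families have total weight greater than $\frac12$.

The clear side families and the disc families thus have total weight greater than $1+a$. Together with the diagonal chords for $A\notin\bigcup\operatorname{int}D_j$, their chords are pairwise disjoint at all heights $0<t<1$.

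*Connecting the families.* Choose a smooth regular simple arc $\gamma$ in $T_0\setminus\bigcup\operatorname{int}D_j$ as follows. It begins as $\gamma(r)=(a-r,0)$, follows $\partial T_0$ clockwise, and stops just short of $(1/\kappa,0)$. We round the corner at $(0,1)$ inside $R$. We replace the corner at the origin by a detour in $\operatorname{int}R$, which runs counterclockwise, at unit angular speed, along all but a short arc of each $\partial D_j$.

Such a detour exists. A chain of disjoint discs and joining arcs, attached to the boundary at only one end, does not disconnect a planar domain, so we can draw the joining arcs one at a time. Extend $\gamma$ slightly past both ends along $\partial T_0$.

Choose $r_*$ so that $\gamma(r_*)$ lies on the hypotenuse and has first coordinate slightly less than $a$. Let $\Sigma$ be the union of the following sets.

- The diagonal segment $\{(r,r):0\le r\le r_*\}$.
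- For each side, the set $\{(r,s)\in I\times I:r\le s,\ r\le r_*\}$.
- For each circle, the set $\{(r,s):r\in I,\ 0\le s-r\le\pi-\theta-\delta\}$, with $\delta>0$ small.

In each case $I$ is a compact interval that nearly exhausts the open parameter interval in which $\gamma$ follows that side or circle. For the first side, $I$ starts at $0$. Each piece meets the diagonal segment, so $\Sigma$ is connected.

Set $A=\gamma(r)$ and $B=\varphi\gamma(s)$, with one modification. For $r$ in a slight enlargement of a circle's interval $I$, replace $\gamma(s)$ by its continuation around that circle. Near the ends of the enlarged interval, $\Sigma$ consists only of the diagonal and the two definitions agree. So $B$ is smooth near $\Sigma$, and $\partial_rB=0$.

Distinct points of $\Sigma$ give distinct chords from the families above, and the diagonal chords used for $r>0$ are clear. On the diagonal, $\partial_rA\times\partial_sB>0$ because $0<\theta<\pi$. The coordinates of $A+B$ are positive because $\gamma$ avoids the vertices of $T_0$. This gives (1)–(4). Property (5) holds once all the omitted pieces are small enough. ∎

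## 5. A critical half

**Proposition 7.** There is a half $H$ with $m(H)=1+\kappa$. It has at least three active vertices outside $\Delta$, each of which can be moved slightly in the plane $t=0$ with $H$ remaining a half.

*Proof.* **Step 1: discretization.** Let $\Omega_N$ be the union of the closed squares of the $1/N$-grid in $\{r\ge0\}$ that meet $\Sigma$. Take $N$ large. On each square, replace $A$ and $B$ by their linear interpolants $A_N$ in $r$ and $B_N$ in $s$. These are continuous maps into $T_0$ and $T_1$, and they satisfy Lemma 6(1). Interpolation does not change the weight of a square, so $\Omega_N$ has total weight $\omega_N\ge\omega$.

There is $\varepsilon>0$, independent of large $N$, such that every chord $(A_N,B_N)$ lies in

$$\{g\ge0\}\cup\{\ell_2\ge\varepsilon\}. \tag{5}$$

Indeed, for $r$ below a fixed small bound, $g\ge0$ at both ends of the chord. The other pairs lie in a fixed compact set of clear pairs. If no $\varepsilon$ worked for them, a limit would give a point of a clear chord with $\ell_2=0$ and $g\le0$, which is impossible.

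Choose $\eta>0$ so small that, with $a'=a+(1-a)\eta$,

$$2\eta<\varepsilon,\qquad a'<\kappa,\qquad(1-2\eta)\omega>1+a' . \tag{6}$$

For large $N$, the map $(1-t)A_N+tB_N$ is injective on $\Omega_N$ for every $t\in[\eta,1-\eta]$. Suppose not. Then there are pairs of distinct points with equal images, for a sequence $N\to\infty$. Pass to a subsequence on which the points and the heights converge. By Lemma 6(2), both points converge to the same point of $\Sigma$. The difference of their images is then

$$(1-t)\,\Delta r\,(\partial_rA+o(1))+t\,\Delta s\,(\partial_sB+o(1)),$$

where $(\Delta r,\Delta s)\ne0$ is the difference of the points. This is nonzero by Lemma 6(1), a contradiction. Fix such an $N$.

Put $t'=\eta+(1-2\eta)t$. Then

$$\Psi(r,s,t)=\bigl((1-t')A_N+t'B_N,\ t\bigr)$$

embeds $\Omega_N\times[0,1]$ in the slab. Put $g'(p,t)=g(p,t')$. Then $g'<\ell_1$ on the slab, as one checks at $t=0$ and $t=1$. By (5), (6), Lemma 6(1) and $|t'-t|\le\eta$,

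$$\operatorname{im}\Psi\subset\bigl(\{g'\ge0\}\cup\{\ell_2>\eta\}\bigr)\cap\{\ell_3>0,\ p_1>0,\ p_2>0\}\subset U. \tag{7}$$

Consider an axis-parallel rectangle of weight $w$ inside a grid square. Its chords fill a sliver. Under $\Psi$, the rectangle gives the part of this sliver between heights $\eta$ and $1-\eta$, rescaled vertically. This is a convex polytope, combinatorially a cube, with vertices at heights $0$ and $1$. Its section has area $t'(1-t')w$, so it has

$$m=\bigl(\eta^2+(1-\eta)^2\bigr)w\ge(1-2\eta)w. \tag{8}$$

**Step 2: the core.** Since $\Sigma$ is connected, the squares of $\Omega_N$ are connected through common edges. Choose a spanning tree of their adjacency graph, and a root square whose left edge lies in $\Sigma\cap\{r=0\}$.

For $0<\mu<1$, cut each square into $3\times3$ rectangles, with a concentric central square of side $\mu/N$. Keep the central square and the side rectangles that lead to its neighbours in the tree. In the root, also keep the left side rectangle.

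The union $\Gamma_\mu$ of the kept rectangles is a thickened tree. It is therefore a disc, tiled edge to edge, with every vertex on its boundary. So the *core*

$$C=\Psi(\Gamma_\mu\times[0,1])$$

is a ball tiled face to face by convex polytopes. By (8), $m(C)$ is continuous in $\mu$ and tends to $0$ as $\mu\to0$. Also $m(C)\ge\mu^2(1-2\eta)\omega$.

The edge of $\Gamma_\mu$ on $r=0$ gives a lateral face $\Pi$ of $C$. By Lemma 6(4), $\Pi$ is a trapezoid in $\{g'=0,\ \ell_2\le\eta\}$ whose horizontal edges are parallel to $(-1,1)$. Let $A^*$ be its bottom vertex with the larger second coordinate. The coordinates of $A^*$ are positive and have sum $a'$.

**Step 3: joining the core to $\Delta$.** Let

$$J=\operatorname{conv}(\Pi\cup\Delta_1).$$

On $\Delta_1$ we have $g'<0$ and $\ell_2\le0$. On $\Pi$ we have $\ell_1>0$. Hence $\Pi$ and $\Delta_1$ are faces of $J$, and

$$J\subset(U\cup\Delta_1)\cap\{g'\le0,\ \ell_2\le\eta\}.$$

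By (7), $J\cap C=\Pi$.

The point $A^*$ lies inside the triangle with vertices $(0,0)$, $X$ and $W'$. So $XX'W'A^*$ is a convex quadrilateral in the plane $t=0$. Choose an interior point $Z$ of it close to $X'$, and form the three tetrahedra

$$YA^*XZ,\qquad YXX'Z,\qquad YX'W'Z.$$

Their union $J'$ is a ball that has $\Delta_2$ and $\Delta_3$ as faces. Both $\ell_2$ and $\ell_3$ are positive on the rest of $J'$, so $J'\subset U\cup\Delta$.

For $Z$ close enough to $X'$, the first two tetrahedra lie in $\{g'\le0,\ \ell_2\le\eta\}$ and meet $g'=0$ at most in $A^*$. On the third, $\ell_3$ is smaller than its minimum on $C$. So $J'\cap C=\{A^*\}$ by (7).

The plane through $X$, $A^*$ and $Y$ has equation

$$\nu p_1+p_2=(1-t)\nu\kappa+t,\qquad\text{where }\nu=\frac{A_2^*}{\kappa-A_1^*}\in(0,1).$$

The left side is smaller than the right side at all other vertices of $J$. It is larger at $X'$, $W'$ and $Z$. Hence $J\cap J'$ is the common face $XA^*Y$.

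Thus $H=C\cup J\cup J'$ is a ball in $U\cup\Delta$, tiled face to face by convex polytopes. Triangulate it without new vertices by a pulling triangulation: order all the vertices, and in order of increasing dimension cone each face from its first vertex.

The bottom base of $H$ arises from that of $C$ by attaching four triangles in turn. The top base arises by attaching one trapezoid. Each is attached along a single edge, so both bases are discs without interior vertices. Therefore $H$ is a half.

**Step 4: the value of $m$.** We have $m(J')=0$. The polytope $J$ contains the sliver $A^*XWY$, which has $w=\kappa-a'$. It also lies in the prism $T_1\times[0,1]$, which has $m=1$. Hence

$$\kappa-a'\le m(J)\le1 .$$

The number $m(H)=m(C)+m(J)$ depends continuously on $\mu$. It is less than $1+\kappa$ for small $\mu$. By (6), it exceeds $1+\kappa$ for $\mu$ near $1$. So it equals $1+\kappa$ for some $\mu$.

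Finally, $C$ has at least five lateral faces other than $\Pi$, and all lie in the band of $H$. Each contains a triangle with two top vertices, and each bottom vertex lies in at most two of them. So at least three vertices of $C$ are active. The inclusion $H\subset U\cup\Delta$ follows from strict inequalities at these vertices, so it survives small moves of them in the plane $t=0$. ∎

## 6. Proof of Theorem 1

**(a)** Let $H$ be as in Proposition 7. Place $P_0=H\cup\sigma H$ in the Euclidean space $\sum y_i=1$, with origin at the centroid of $K$.

For all vertex positions sufficiently close to those of $P_0$, the same complex is an embedded triangulated ball. On this neighbourhood, $f=\det Q$ is a smooth function. By Theorem 5, $f(P_0)=0$.

By Theorem 5 and (3), $f$ has nonzero derivative at $P_0$ with respect to each of six vertices: three active vertices of the core and their images under $\sigma$. Shrink the neighbourhood so that this holds throughout it. Moving one of these vertices within its facet of $K$ gives a path $P_u$, $-1\le u\le1$, with all vertices on $\partial K$ and

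$$f(P_{-1})\,f(P_1)<0 .$$

We move this path into strictly convex position. For use in (b), we keep the boundary triangle $F=X'W'Z$ fixed. Choose a sphere through its vertices, with centre $o$ and radius $\varrho$, and put

$$h(x)=\Lambda\operatorname{dist}(x,F)+|x-o|^2-\varrho^2 .$$

This function is strictly convex and vanishes at the vertices of $F$. For large $\Lambda$, it is positive at every other vertex of every $P_u$.

Let $\|\cdot\|_K$ be the gauge function of $K$. For small $\delta>0$, the body

$$K_\delta=\{x:\|x\|_K+\delta h(x)\le1\}$$

is strictly convex, and it tends to $K$ as $\delta\to0$. Project the vertices of $P_u$ radially to $\partial K_\delta$.

For small $\delta$, this gives a path of weakly convex triangulated balls in our neighbourhood, and $f$ still has opposite signs at its ends. So $f$ vanishes at some member $P$ of the path. The vertices of $F$ have not moved, and all the others have moved into the interior of $K$. Hence $F$ is a facet of $\operatorname{conv}P$.

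Given any four vertices, one of the six distinguished vertices is not among them. By the implicit function theorem, we can solve $f=0$ locally for a coordinate of that vertex, while moving the given four freely. So the configurations in which the four are coplanar are nowhere dense in $\{f=0\}$.

A small perturbation of $P$ within $\{f=0\}$ therefore has no four coplanar vertices. It is still weakly convex and decomposable, and $F$ is still a facet of its convex hull. By Lemma 3, it has a nontrivial infinitesimal flex.

**(b)** Choose coordinates on $\mathbb R^4$ in which the vertices of $F$ are the first three basis vectors, and all other vertices of $P$ have $y_4>0$. For large $\Lambda$, the linear map

$$y\mapsto(y_1+\Lambda y_4,\ y_2+\Lambda y_4,\ y_3+\Lambda y_4,\ y_4)$$

fixes $F$ and takes the other vertices into the open positive orthant. So any tetrahedron contains a projective copy of $P$ in which $F$ is a prescribed face of the tetrahedron and all other vertices are interior points. This copy has a nontrivial flex.

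Take a convex simplicial polytope $E$ with at least $n$ facets. On $n$ of them, erect tetrahedra so flat that the union is convex and all its dihedral angles along edges of $E$ are less than $\pi$. Replace each of these tetrahedra by a copy of $P$ inside it, attached to $E$ along $F$.

The result is a decomposable ball with triangular faces and no dihedral angle equal to $\pi$. The union of $E$ with the convex hulls of the copies is locally convex, hence convex, and every vertex is an extreme point of it. So the result is weakly convex.

On each copy, subtract a trivial flex from a nontrivial one so that it vanishes at the three attaching vertices. Extend it by zero to all other vertices. The resulting $n$ flexes have disjoint supports and vanish on $E$, so they are linearly independent modulo trivial flexes. ∎
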